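\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{Optimal Local Search in Power Law Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much traffic is needed to find contents in a random Power-Law (PL) network with $N$ nodes, exponent $2\le\tau<3$ and degree cutoff $K$, when each node knows the network up to $r\ge1$ hops away. Suppose that a directory is implanted with $P$ messages and that a query uses $Q$ messages. We show that, up to logarithmic factors, a high hit rate is possible {\em if and only if} $PQ$ exceeds $N/K^{2+(r-1)(3-\tau)}$. The algorithm that attains this law needs a one-time set-up of $r$ rounds, with a constant number of short messages per link. For $K=N^{1/\tau}$ and $r=1$, it lowers the traffic of percolation search from $N^{2-3/\tau}$ to $O(\log\log N)$ {\em with the same average cache size}. For any polynomial cutoff, a constant $r$ gives $O(\log\log N)$ traffic with {\em a single cached copy} of each directory. The search time is also $O(\log\log N)$, and for $\tau>2$ its leading constant $1/|\ln(\tau-2)|$ is the best possible. The lower bound on $PQ$ allows arbitrary adaptive routing and shared randomness. It rests on a proof that two local explorations of the same random network follow nearly independent routes, even when their views overlap heavily.
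\end{abstract}

\maketitle

\section{Introduction and Motivation}

In a Power-Law (PL) network, the fraction of nodes of degree $k$ falls off as $k^{-\tau}$, up to a cutoff $k_{max}$ that we denote by $K$. When $2\le\tau<3$, a small set of high degree nodes holds the network together and makes its paths very short. A node that wants to use those paths, however, sees only its own surroundings.

This is the situation in an unstructured Peer-to-Peer (P2P) network. An owner copies its directory to a few nodes, a requester sends a query to a few nodes, and the search succeeds if the two sets meet. Neither party knows where the other is. Sarshar, Boykin and Roychowdhury \cite{sbr} showed that random walks and bond percolation solve this problem with sublinear traffic in time $O(\log N)$. Their traffic is polylogarithmic when $\tau=2$ and $K$ is of order $N$. In all the other cases they consider, it is a power of $N$.

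We ask how small the traffic can be made, and how this depends on the distance $r$ up to which nodes know the network. Our algorithm, {\em landmark search}, has three steps. (i) {\em Set-up:} A few high degree nodes declare themselves landmarks and announce it over $r$ hops. (ii) {\em Ascent:} A directory or a query climbs to a high degree node. (iii) {\em Implantation or Search:} From there it sends out tokens, each of which reaches a random landmark in a bounded number of hops.

The reason this works is simple. A node of degree $K$ sees about $KD^{r-1}$ nodes within $r$ hops, where $D\approx K^{3-\tau}$ is the branching ratio. It therefore sees a given node of degree $K$ with probability about $K^2D^{r-1}/N$. So roughly
\[
\Phi_r\approx \frac{N}{K^{2+(r-1)(3-\tau)}}
\]
landmarks are enough for most high degree nodes to have one in sight. The owner and the requester then face a birthday problem on $\Phi_r$ points, and they meet once the product of their numbers of tokens exceeds $\Phi_r$ (Section \ref{alg}).

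The converse is harder. At this threshold the two parties see polynomially many nodes in common, and one might hope that they could use this shared information to steer toward each other. We prove that {\em they cannot gain more than a logarithmic power} (Section \ref{lower}). Section \ref{p2p} discusses the set-up cost and the load on individual nodes. All results are asymptotic and are proved analytically; we report no simulations.

\section{Prior Work and Comparison}\label{prior}

Percolation search \cite{sbr,sbr2} implants each directory along a random walk long enough to meet a node of degree about $K$. A query is implanted in the same way and then broadcast at a multiple of the percolation threshold. For $2<\tau<3$, the implantation cost $P$ (which is also the average cache size) and the traffic $Q$ scale as
\begin{equation}\label{old}
P\sim K^{\tau-2},\qquad Q\sim NK^{\tau-3}.
\end{equation}
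Three other approaches improve on this product or are close to ours.

\begin{itemize}
\item[(i)] {\em Birthday replication.} BubbleStorm \cite{bubble} spreads both data and queries along random links. It needs $PQ$ of order $(\sum k)^2/\sum k^2\sim N/K^{3-\tau}$, where the sums run over the node degrees.

\item[(ii)] {\em Walks with lookahead.} Adamic et al.\ \cite{adamic} cache each directory on the neighbors of its owner, and let the query walk at random or toward high degrees. See \cite{gms,mst} for rigorous analyses. One step scans at most about $K$ directories, so the product is at best $N/K$. Caching on second neighbors multiplies both the cache size and the number scanned by about $D$.

\item[(iii)] {\em Local minima search.} Morselli et al.\ \cite{lms} follow a random walk by a descent to a node whose identifier is closest to the key within $r$ hops. The product of the numbers of replicas and probes is then of the order of the number of such local minima. {\em Our step (iii) is their idea, confined to the high degree nodes.} Without this confinement, a PL network with $\tau>2$ has of order $N$ local minima, because a constant fraction of its nodes have bounded neighborhoods.
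\end{itemize}

Our ascent uses the doubly exponential growth of degrees that explains the $\log\log N$ distances in PL graphs \cite{cl,rn}. The high degree core is also used by recent algorithms that connect two given nodes. These take polynomial time \cite{cerf,mao}, or $N^{o(1)}$ probes once a central index of the core has been built \cite{worm,mao}. Alon et al.\ \cite{alon} prove lower bounds for finding paths in homogeneous random graphs when a probe returns one list of neighbors. We know of no earlier tight bound for overlapping views of arbitrary radius.

Our results go beyond these in three ways. (1) With $r=1$, the knowledge of neighbors' degrees already used in \cite{adamic}, the product drops to $N/K^2$. This is polynomially below all the products above, and each further hop gains a factor $K^{3-\tau}$. (2) The law is optimal for every $r\ge1$, up to logarithmic factors. (3) The search time drops from $O(\log N)$ to $O(\log\log N)$, with the optimal constant. Percolation search itself uses no knowledge of neighbors. Our set-up acquires this knowledge once, for about the price of one flooded query.

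\section{The Landmark Search Algorithm and Its Scaling Properties}\label{alg}

Fix $2\le\tau<3$ and constants $\kappa,c_1,c_2>0$, and let $N^\kappa\le K\le N^{1/(\tau-1)}$. The nodes have weights $1\le w_u\le K$ with
\begin{equation}\label{pl}
c_1Nx^{1-\tau}\le\#\{u:w_u\ge x\}\le c_2Nx^{1-\tau}\qquad(1\le x\le K/2).
\end{equation}
The network $G$ contains each link $uv$ independently with probability
\[
p_{uv}=\frac{w_uw_v}{W+w_uw_v},\qquad W=\sum_u w_u .
\]
This is the generalized random graph \cite{bdm}. Given its degrees, it is uniform among simple graphs with those degrees. It differs from the ensemble of \cite{sbr} in that the degrees fluctuate around prescribed means, and some nodes lie outside the giant component.

Put $D=\sum_u w_u^2/W$. By Eq.~(\ref{pl}), $\sum_u w_u^2\asymp NK^{3-\tau}$, while $W\asymp N$ for $\tau>2$ and $W\asymp N\ln N$ for $\tau=2$. For a fixed integer $r\ge1$, define
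\begin{equation}\label{phi}
\Phi_r=\frac{W}{K^2D^{r-1}}\asymp
\begin{cases}
N/K^{2+(r-1)(3-\tau)}, & 2<\tau<3,\\
N(\ln N)^r/K^{r+1}, & \tau=2.
\end{cases}
\end{equation}
Let $\gamma=1/|\ln(\tau-2)|$, with $\gamma=0$ for $\tau=2$. The ball of radius $j$ around $v$ is $B_j(v)$. The owner $s$ and the requester $t$ are independent uniformly random nodes. Throughout, $N$ is large, $c$ and $C$ are positive constants that may change from line to line, and ``whp'' means with probability tending to one.

The algorithm has two integer parameters $a,b\ge1$. It also uses numbers $h,H,\lambda,\theta,m$, which are fixed below. No node needs to know any individual weight.

\noindent (i) {\em Set-up:} A node of degree at least $h$ is a {\em hub}. Each hub becomes a {\em landmark} independently with probability $m/H$. In the first round, every node tells its neighbors its name, its degree and whether it is a landmark. The landmark announcements spread among the hubs for $r$ rounds in all. A hub that is not a landmark keeps a pointer to the neighbor from which it first hears an announcement, and relays only that one.

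\noindent (ii) {\em Ascent:} Let $k_0=\lceil\ln\ln\ln N\rceil$. The origin of a directory or query inspects balls of growing radius until one contains a node of degree at least $k_0$. It gives up if there is no such ball with at most $k_0^3$ nodes. From the node found, the message moves repeatedly to a neighbor of largest degree until it reaches a hub. It gives up after $1+\ln\ln N/\ln\theta$ moves.

\noindent (iii) {\em Implantation or Search:} The hub releases $a$ tokens for a directory, or $b$ tokens for a query. In parallel, each token makes an independent random walk of $\lambda$ steps on the subgraph of hubs. It then follows the pointers, if there are any, to a landmark. There the directory is cached, or the query is compared with the cache.

\medskip
\noindent{\bf Result 1.} {\em Fix $r\ge1$ and $\epsilon>0$, and suppose that $ab/\max(1,\Phi_r)\to\infty$. Each directory is cached on at most $a$ nodes, and the numbers of messages per directory and per query satisfy
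\[
P\le(\gamma+\epsilon)\ln\ln N+O(a),\qquad Q\le(\gamma+\epsilon)\ln\ln N+O(b).
\]
The search time is at most $(\gamma+\epsilon)\ln\ln N$. The probability that $s$ and $t$ are connected in $G$ but the query misses the directory tends to zero.}
\medskip

Thus the hit rate is asymptotically that of flooding, even for a content with a single owner. The derivation has four steps.
\begin{itemize}
\item We locate the hubs and count them.
\item We show that a walk of constant length on the hubs is uniform up to a constant factor, and we count the hubs within $r$ hops of a hub.
\item We show that the ascent reaches a hub.
\item We solve the birthday problem on the landmarks, and then specialize to the usual cutoffs.
\end{itemize}

We often use the Chernoff bounds for a sum $X$ of independent variables in $[0,1]$ with mean $\mu$:
\begin{equation}\label{chern}
\Pr[X\le\mu/2]\le e^{-\mu/8},\qquad \Pr[X\ge k]\le e^{-k}\quad\text{for }k\ge8\mu .
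\end{equation}

\subsection{High Degree Nodes}

Let $K_*=\min(K/2,\sqrt W)$ and $\hat w_u=\min(w_u,K_*)$. Then
\[
\frac{\hat w_u\hat w_v}{2W}\le p_{uv}\le\frac{w_uw_v}{W}.
\]
For any fixed $\alpha$ with $\tau-2<\alpha<1$, we claim that
\begin{equation}\label{tail}
\sum_{v\ne u:\ w_v\ge x}p_{uv}\ \ge\ c\,\hat w_u\,x^{-\alpha}\qquad(1\le x\le K_*).
\end{equation}
It suffices to show that $\sum_{v:w_v\ge x}\hat w_v\ge cWx^{-\alpha}$, since the term $v=u$ is at most $\sqrt W=o(Wx^{-\alpha})$. For $\tau>2$, this sum is at least $c_1Nx^{2-\tau}$. For $\tau=2$, integrating Eq.~(\ref{pl}) shows that it is at least $c_1N[1+\ln(K_*/x)]$. That is at least $cW$ when $x\le\sqrt{K_*}$, and at least $cW/\ln N\ge cWx^{-\alpha}$ otherwise. This proves the claim. Taking $x=1$, we get a constant $0<c_0\le1$ with
\begin{equation}\label{deg}
c_0\hat w_u\le\E\deg u\le w_u .
\end{equation}

Now set
\[
h=\frac{c_0K_*}{4},\qquad H=NK_*^{1-\tau},\qquad d=\frac{HK_*^2}{W},\qquad M=\max\Big(1,\frac{H}{d^r}\Big).
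\]
We have $H\ge d\ge N^c$. If $K_*=K/2$, then $d\asymp D$ and $H/d^r\asymp\Phi_r$. Otherwise $d=H$ and $\Phi_r\le1$. In both cases
\begin{equation}\label{M}
M\asymp\max(1,\Phi_r).
\end{equation}

Let $\mathcal H_1=\{u:w_u\ge K_*\}$ and $\mathcal H_2=\{u:w_u\ge h/8\}$. Both sets have size of order $H$. By Eqs.~(\ref{chern}) and (\ref{deg}), whp {\em every node of $\mathcal H_1$ is a hub, and every hub is in $\mathcal H_2$}. All link probabilities inside $\mathcal H_2$ lie between $p_-=(h/8)^2/(2W)$ and $p_+=\min(1,K^2/W)$, and both of these are of order $d/H$. So whp every node of $\mathcal H_2$ has at least $cd$ neighbors in $\mathcal H_1$ and at most $Cd$ neighbors in $\mathcal H_2$.

\subsection{Short Walks Spread Over the Hubs}

We can couple $G$ so that it contains an Erd\H{o}s--R\'enyi graph of density $p_-$ on $\mathcal H_1$, and so that its restriction to $\mathcal H_2$ is contained in one of density $p_+$. Consider either of these graphs. Let it have $n\asymp H$ nodes, density $p$ and adjacency matrix $A=p\mathbf 1\mathbf 1^T+Y$, where $np\asymp d$.

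For $np\ge\ln n$, it is known that $\|A-\E A\|\le C\sqrt{np}$ with probability at least $1-1/n$ (\cite{fo}; \cite{lr}, Theorem 5.2). Hence whp $\|Y\|\le C\sqrt{np}$. Also, whp all degrees are $(1+o(1))np$. The row sums of $Y$ are then $o(np)$, and its absolute row sums are at most $3np$. It follows that $\|Y^i\mathbf 1\|_\infty=o((np)^i)$ for each fixed $i\ge1$.

Choose a constant $\lambda$ with $d^{(\lambda-2)/2}\ge N^2$. Let $k$ be $\lambda-2$ or $\lambda$, and expand $(A^k)_{uv}$ into $2^k$ terms. The term without $Y$ equals $(np)^k/n$. The term $(Y^k)_{uv}$ is at most $\|Y\|^k=o((np)^k/n)$ in absolute value. Every other term has the form
\[
p^j\,(Y^{i_0}\mathbf 1)_u\,(Y^{i_j}\mathbf 1)_v\prod_{l=1}^{j-1}\mathbf 1^TY^{i_l}\mathbf 1,\qquad i_0+\dots+i_j=k-j\ge1,
\]
and is also $o((np)^k/n)$. Thus $(A^k)_{uv}\asymp d^k/H$ for all $u,v$.

Now take any two hubs. Using the graph on $\mathcal H_2$, they are joined by at most $Cd^\lambda/H$ walks of length $\lambda$ through hubs. Using their neighbors in $\mathcal H_1$, they are joined by at least $(cd)^2\,c\,d^{\lambda-2}/H$ such walks. Each walk has probability of order $d^{-\lambda}$. So whp, for all hubs $u$ and $v$,
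\begin{equation}\label{mix}
\frac cH\le\Pr[\text{a token released at $u$ is at $v$ after $\lambda$ steps}]\le\frac CH .
\end{equation}

To count nearby hubs we use Tanner's argument \cite{tanner} in the graph on $\mathcal H_1$. By the Cauchy--Schwarz inequality, the number of nodes adjacent to a nonempty set $S$ is at least
\[
\frac{\|A\mathbf 1_S\|_1^2}{\|A\mathbf 1_S\|_2^2}\ge\frac{(np|S|/2)^2}{2np^2|S|^2+Cnp|S|}\ge c\min(H,d|S|).
\]
Apply this $r-1$ times, starting from the neighbors of a hub in $\mathcal H_1$. Together with the upper bound $Cd$ on the number of hub neighbors, this shows that whp
\begin{equation}\label{ball}
\text{every ball of radius $r$ in the subgraph of hubs has size}\ \asymp\min(d^r,H)=H/M .
\end{equation}

\subsection{The Ascent Reaches a Hub}

Choose $\theta>1$ with $\theta(\tau-2)<1$ and $1/\ln\theta<\gamma+\epsilon$. Then choose $\alpha$ with $\tau-2<\alpha<1/\theta$.

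We start with the search for a node of degree at least $k_0$. Call a node heavy if its weight is at least $4k_0/c_0$. Expose lists of neighbors in breadth-first order from the origin $t$, until a heavy node appears or $k_0$ lists have been exposed. If the component of $t$ has at least $k_0$ nodes, one of these two things happens. By Eq.~(\ref{tail}), the probability of exposing $k_0$ lists with no heavy node is at most $\exp(-ck_0^{1-\alpha})=o(1)$.

Let $z$ be the first heavy node, at distance $j$ from $t$. By Eq.~(\ref{deg}), its unexposed pairs contribute at least $3k_0$ to its expected degree. So whp $\deg z\ge k_0$. Let $\ell\le j$ be the least radius for which $B_\ell(t)$ contains a node of degree at least $k_0$. All lists in $B_{\ell-2}(t)$ have been exposed, so this ball has at most $k_0$ nodes. All degrees in $B_{\ell-1}(t)$ are below $k_0$. Hence $|B_\ell(t)|\le k_0^3$, and the first stage succeeds. It uses $O(k_0^6)=o(\ln\ln N)$ messages.

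For the second stage, consider a node $u$ of degree $k$ with $k_0\le k<h$. Call it {\em stuck} if it has no neighbor of degree at least $g=\min(k^\theta,h)$. For every $u$,
\begin{equation}\label{stuck}
\Pr[\deg u=k\text{ and $u$ is stuck}]\le2\exp(-ck^{1-\alpha\theta}).
\end{equation}
Indeed, if $w_u\le k/8$, then $\Pr[\deg u\ge k]\le e^{-k}$. If $w_u>k/8$, apply Eq.~(\ref{tail}) with $x=4g/c_0\le K_*$. Except with probability $\exp(-ck^{1-\alpha\theta})$, the node $u$ has a neighbor of weight at least $x$. Given the links at $u$, the other links of the first such neighbor are independent, and their expected number is at least $4g-1\ge2g$. Its degree is therefore below $g$ with probability at most $e^{-g/4}\le e^{-k/4}$. This proves Eq.~(\ref{stuck}).

The route of the ascent depends on the same links that decide which nodes are stuck. We handle this with a count that holds in every graph: {\em a node $u$ of degree $k\ge k_0$ is the first stuck node for at most $\exp(C\ln^2k)$ origins.}

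To prove it, let $v$ be the node at which the second stage of such an origin starts. Each move from $v$ to $u$ raises the degree at least to the power $\theta$. So there are at most $C\ln k$ moves, all through nodes of degree at most $k$. This leaves at most $\exp(C\ln^2k)$ choices for $v$.

Next fix $v$ and $1\le\ell\le k_0^3$, and consider the origins $t$ at distance $\ell$ from $v$ with $|B_\ell(t)|\le k_0^3$. In a breadth-first tree rooted at $v$, keep only these origins and their ancestors. A kept node at depth $j$ has some such $t$ below it. Its descendants at depth $\min(2j,\ell)$ are within distance $(\ell-j)+j=\ell$ of $t$, so there are at most $k_0^3$ of them. There are at most $k$ nodes at depth one. Doubling the depth repeatedly, we find at most $k\,(k_0^3)^{\lceil\log_2\ell\rceil}$ origins. Summing over $\ell$ and $v$, and including $t=v$, proves the count.

The probability that the ascent from a random origin meets a stuck node is therefore at most
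\begin{equation}\label{sum}
\sum_{k\ge k_0}2\exp\big(C\ln^2k-ck^{1-\alpha\theta}\big)=o(1).
\end{equation}
If it meets none, then after $j$ moves it is at a hub or at a node of degree at least $\exp(\theta^j)$. So it reaches a hub within the allowed number of moves. We conclude that {\em the probability that the component of the origin has at least $k_0$ nodes and the ascent fails is $o(1)$.}

The same estimate shows that $s$ and $t$ are connected with probability bounded away from zero. For a large constant $k_0$, the expected fraction of nodes of degree at least $k_0$ is at least $ck_0^{1-\tau}$, which is more than twice the sum in Eq.~(\ref{sum}). The hubs are connected to each other by Eq.~(\ref{mix}).

\subsection{Hit Rate and Traffic Scaling}

Set $m=\min(H,\sqrt{abM})$. By Eq.~(\ref{M}), our assumption on $ab$, and $H/M\ge d$, we have $m/M\to\infty$ and $ab/m\to\infty$.

The {\em basin} of a landmark consists of the landmark and the hubs whose pointers lead to it. Basins are disjoint. By Eq.~(\ref{ball}), a given hub lies in no basin with probability at most $e^{-cm/M}=o(1)$. So whp only $o(H)$ hubs lie in no basin, and there are at most $Cm$ landmarks. Fix a network and landmarks with these properties and with Eq.~(\ref{mix}), and fix the hubs reached by the two ascents. The tokens are then independent. The argument is symmetric in the two parties, so assume $a\le b$. Then $b\to\infty$.

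Let $\eta>0$ be a small constant, and call a basin large if it has at least $\eta H/m$ hubs. At most $C\eta H$ hubs lie outside the large basins. Release the $a$ tokens one at a time, and let $S$ be the union of the basins reached so far. Call a token wasted if $|S|<\eta H$ when it is released and its walk does not end in a new large basin. By Eq.~(\ref{mix}), each token is wasted with probability at most $C\eta$. By Markov's inequality, with probability at least $1-2C\eta$, at most half of them are wasted. In that case, at the end,
\[
|S|\ge\eta H\min\Big(1,\frac a{2m}\Big).
\]
By Eq.~(\ref{mix}) again, all $b$ tokens of the other party miss $S$ with probability at most
\[
\exp\Big[-c\eta\min\Big(b,\frac{ab}{2m}\Big)\Big]=o(1).
\]
Since $\eta$ is arbitrary, the two parties share a landmark whp.

The probability that $s$ and $t$ lie in a common component of fewer than $k_0$ nodes is at most $k_0/N$. An ascent takes $(1/\ln\theta+o(1))\ln\ln N$ messages, and each token makes at most $\lambda+r$ hops. Tokens that cross a link together can be sent as one message with a counter, so step (iii) takes constant time. This completes the proof of Result 1.

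\subsection{On the Degree Cutoff}

Take $b=\lceil\ln\ln\ln N\rceil$ and $a=\lceil\Phi_r\rceil$. The traffic is then at most $(\gamma+\epsilon)\ln\ln N$ for any fixed $\epsilon>0$, and the average cache size is at most $\lceil\Phi_r\rceil$. Table \ref{tab} compares this with percolation search at the two cutoffs studied in \cite{sbr}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c||c|c||c|c|}\hline
 & & \multicolumn{2}{c||}{Percolation search \cite{sbr}} & \multicolumn{2}{c|}{Landmark search, $r=1$}\\
$K$ & $\tau$ & Cache & Traffic & Cache & Traffic\\\hline\hline
$N^{1/(\tau-1)}$ & $2$ & $\log N$ & $\log^2N$ & $1$ & $\log\log N$\\\hline
$N^{1/(\tau-1)}$ & $(2,3)$ & $N^{\frac{\tau-2}{\tau-1}}$ & $N^{\frac{2\tau-4}{\tau-1}}$ & $1$ & $\log\log N$\\\hline
$N^{1/\tau}$ & $2$ & $\log N$ & $N^{1/2}\log^2N$ & $\log N$ & $\log\log N$\\\hline
$N^{1/\tau}$ & $(2,3)$ & $N^{1-2/\tau}$ & $N^{2-3/\tau}$ & $N^{1-2/\tau}$ & $\log\log N$\\\hline
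\end{tabular}
\caption{Upper bounds on the average cache size and the traffic per query, up to constant factors.}\label{tab}
\end{center}
\end{table}

A larger $r$ shrinks the caches. For every cutoff $K\ge N^\kappa$ there is a constant $r$ with $\Phi_r\le1$, and then one copy of each directory is enough. For $K=N^{1/\tau}$ and $2<\tau<3$,
\[
\Phi_r\asymp N^{[1-r(3-\tau)]/\tau},
\]
so one copy is enough as soon as $r\ge1/(3-\tau)$. For example, at $\tau=2.3$ percolation search uses about $N^{0.13}$ copies and $N^{0.70}$ messages per query. After two rounds of set-up, landmark search uses one copy and $O(\log\log N)$ messages. The next section shows that the threshold $1/(3-\tau)$ is exact: for any smaller $r$, the product $PQ$ must be a power of $N$.

\section{No Local Search Does Better}\label{lower}

The {\em view} of a node $v$ consists of the names and degrees of the nodes in $B_r(v)$, and all links with an end in $B_{r-1}(v)$. In a {\em search algorithm of range $r$}, an implantation visits a sequence of nodes $\sigma=(s_0,\dots,s_P)$ with $s_0=s$, and a query visits a sequence $\pi=(t_0,\dots,t_Q)$ with $t_0=t$. We call these sequences {\em routes}. Each node of a route is equal or adjacent to an earlier one, and is chosen as an arbitrary function of the views of all earlier nodes of that route. A hit requires $\sigma$ and $\pi$ to share a node.

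The rules may use all the weights, the name of the content (which is independent of $G$, $s$ and $t$), and random bits shared by all nodes. They may not use information left behind by other implantations or queries. Landmark search is of this form, as are percolation search and the routing rules (i)--(iii) of Section \ref{prior}.

\medskip
\noindent{\bf Result 2.} {\em Fix $r\ge1$. Every search algorithm of range $r$, with $P,Q\ge1$, has}
\[
\Pr[\text{hit}]\le C(\ln N)^{r+2}\,\frac{PQ}{\Phi_r}.
\]

If the two routes were independent, a birthday estimate would give this bound. They are not, because they read many of the same links. The proof has three steps.
\begin{itemize}
\item One route is unlikely to pass near any given node.
\item This remains true after we reveal a random network $G^+\supseteq G$ that is denser by a logarithmic factor. Given $G^+$, the event that a particular route is followed depends on a {\em fixed} set of links.
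\item A route carries only $O(\log N)$ bits per message. Very little of this information falls on the links that matter to the other route, so the two routes are nearly independent.
\end{itemize}
We fix the random bits of the algorithm, so that each route is a function of its origin and of $G$. In the first two steps we treat the query; the same arguments apply to the implantation.

\subsection{One Route Rarely Sees a Given Node}

Let $G'$ be an independent copy of $G$. Let $F_x$ be the indicator that the node $x$ is within distance $r$ of $\pi$ in $G\cup G'$. The route itself is still computed from $G$ alone. We show that for every $x$,
\begin{equation}\label{annealed}
\E F_x\le\delta,\qquad\text{where }\delta=\frac{CQK^2D^{r-1}}{N}\le\frac{C'Q\ln N}{\Phi_r}.
\end{equation}

First we bound the balls of $G\cup G'$, whose link probabilities are at most $2w_uw_v/W$. Expose the spheres around a node in order, and suppose that sphere $i$ has total weight at most $u_i=(16D)^iK$. This holds for $i=0$. The weight of the next sphere is a sum of independent terms, each at most $K$, with mean at most $2Du_i$. Its number of nodes has mean at most $2u_i$. By Eq.~(\ref{chern}), its weight is at most $u_{i+1}$ and its size is at most $16u_i$, except with probability $e^{-16D}+e^{-16K}$. Both $D$ and $K$ are at least $N^c$. So with probability at least $1-1/N$, every ball of radius $r$ has at most $V=CKD^{r-1}$ nodes.

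Now follow the query. At each visited node, expose the lists of neighbors, in $G$ and in $G'$, of all nodes within distance $r-1$ in $G\cup G'$. Do this one list at a time, in breadth-first order. Call a node discovered if it is the origin or appears in an exposed list, and expose its degree in $G$ at that moment. This supplies all the views that the query needs, and $F_x=1$ exactly when $x$ is discovered.

Suppose that the list of $y$ in one of the two graphs is next. Let $Z$ be the set of undiscovered nodes, and first reveal the number $k$ of neighbors of $y$ in $Z$. Replacing these neighbors by any other $k$ nodes of $Z$ changes nothing exposed so far. The probability of a graph is proportional to the product of $w_uw_v/W$ over its links. Hence a given $k$-subset of $Z$ is the set of new neighbors with probability proportional to the product of its weights.

For $k\ge1$, the node $z\in Z$ is thus included with probability
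\[
\beta_z=\frac{w_z\,e_{k-1}(Z\setminus z)}{e_k(Z)},
\]
where $e_k$ is the elementary symmetric polynomial in the weights. Let $z^*$ be a heaviest node of $Z$. Exchanging $z$ and $z^*$ shows that $\beta_z\le\beta_{z^*}$. Also $e_{k-1}(Z\setminus z)\ge e_{k-1}(Z\setminus z^*)$, so $\beta_z\ge\beta_{z^*}/K$. Since $\sum_z\beta_z=k$, every $\beta_z$ is at most $kK/|Z|$.

We may assume $(Q+1)V\le N/2$, since otherwise Eq.~(\ref{annealed}) is trivial. Abort the process if a revealed value of $k$ would bring the number of discovered nodes above $(Q+1)V$. This has probability at most $1/N$. Until then, $|Z|\ge N/2$ and the values of $k$ sum to at most $(Q+1)V$. Adding the probability $1/N$ that $x$ is the origin, we get
\[
\E F_x\le\frac2N+\frac{2K(Q+1)V}{N},
\]
which is Eq.~(\ref{annealed}).

\subsection{Revealing a Denser Network}

Give each pair $e$ of nodes an independent uniform variable $U_e\in[0,1]$, and realize the two graphs as
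\[
G=\{e:U_e\le p_e\},\qquad G'=\{e:p_e-p_e^2<U_e\le2p_e-p_e^2\}.
\]
Both intervals have length $p_e$ and their overlap has length $p_e^2$, so $G$ and $G'$ are independent. Let $z_e$ be the integer power of two with $2p_e\le z_e<4p_e$, and put
\[
G_j=\{e:U_e\le2^jz_e\}.
\]
Then $G\cup G'\subseteq G_0\subseteq G_1\subseteq\cdots$, and $G_j$ is the complete graph for $j\ge j_1=\lceil\log_2W\rceil$. Let $\mathcal F_j$ be the information contained in $G_j,G_{j+1},\dots$, and define
\[
q_j(x)=\E[F_x\mid\mathcal F_j],\qquad\delta_j=\max_xq_j(x).
\]
By Eq.~(\ref{annealed}), $\delta_{j_1}\le\delta$. Let $\nu=\lceil5\ln N\rceil$, and let $j_0$ be the least integer with $2^{j_0}\ge2\nu$. We show that {\em $\delta_{j_0}\le C\delta$ with probability at least $1-N^{-3}$.}

Fix $j$ with $j_0\le j<j_1$, and condition on $\mathcal F_{j+1}$. Call a pair $e$ active if $e\in G_{j+1}$ and $2^{j+1}z_e\le1$. For every other pair, membership in $G_j$ is already known. For active pairs, let $\xi_e$ and $y_e$ be the indicators of $e\in G_j$ and of $e\in G_0$. The $\xi_e$ are independent fair bits. The $y_e$ are independent bits of mean $\mu=2^{-j-1}$. The normalized variables $\chi_e=(y_e-\mu)/\sqrt{\mu(1-\mu)}$ satisfy
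\begin{equation}\label{noise}
\E[\chi_e\mid\xi_e]=\rho\,(2\xi_e-1),\qquad\rho^2=\frac{\mu}{1-\mu}\le2^{-j}.
\end{equation}

For each active pair, sample in advance the value in $[0,z_e]$ that $U_e$ takes if $y_e=1$. Let $\omega$ consist of these values, the $U_e$ of the inactive pairs, and the origin. Then $\omega$ is independent of $(\xi,y)$, and $F_x$ is a function of $(\omega,y)$.

Given $\omega$, the exposure process of the last subsection, run without aborting, computes $F_x$ by reading only bits $y_e$ for which an end of $e$ has been discovered. So each bit is read with probability at most $2\delta_{j+1}$. Expand the average over $\omega$ as
\[
\E_\omega F_x=\sum_S\hat f(S)\prod_{e\in S}\chi_e ,
\]
and let $f_k$ be the part with $|S|=k$. For $k\ge1$, the revealment inequality of Schramm and Steif \cite{ss} gives
\begin{equation}\label{ssineq}
\|f_k\|_2^2\le2k\,\delta_{j+1}^2 .
\end{equation}

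We repeat their short proof, since our bits are biased. Let $T$ consist of $\omega$ and the bits that are read. Given $T$, the unread bits keep their product law. Fixing the read bits in $f_k$ does not change the coefficient of a $k$-set that is entirely unread. Therefore
\[
\E[f_k^2\mid T]\ge\E[f_k\mid T]^2+\sum_{|S|=k,\ S\text{ unread}}\hat f(S)^2 .
\]
A $k$-set contains a read bit with probability at most $2k\delta_{j+1}$. Taking expectations gives $\|\E[f_k\mid T]\|_2^2\le2k\delta_{j+1}\|f_k\|_2^2$. Since $F_x$ is determined by $T$ and $\E F_x^2\le\delta_{j+1}$,
\[
\|f_k\|_2^2=\E\big[F_x\,\E[f_k\mid T]\big]\le\sqrt{2k}\,\delta_{j+1}\|f_k\|_2 ,
\]
which is Eq.~(\ref{ssineq}).

By Eq.~(\ref{noise}),
\[
q_j(x)-q_{j+1}(x)=\sum_{S\ne\emptyset}\rho^{|S|}\hat f(S)\prod_{e\in S}(2\xi_e-1).
\]
Bonami's hypercontractive inequality \cite{bonami} states that a function $g$ of independent fair bits, with Fourier coefficients $\hat g(S)$, obeys $\|g\|_\nu^2\le\sum_S(\nu-1)^{|S|}\hat g(S)^2$ for $\nu\ge2$. Since $\nu2^{-j}\le1/2$, we obtain
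\[
\|q_j(x)-q_{j+1}(x)\|_\nu^2\le2\delta_{j+1}^2\sum_{k\ge1}k(\nu2^{-j})^k\le8\nu2^{-j}\delta_{j+1}^2 .
\]
By Markov's inequality, a random variable exceeds three times its $\nu$-norm with probability at most $3^{-\nu}\le N^{-5}$. Take a union bound over $x$ and $j$. With probability at least $1-N^{-3}$,
\[
\delta_j\le\big(1+6\cdot2^{-(j-j_0)/2}\big)\,\delta_{j+1}\qquad\text{for all }j_0\le j<j_1 .
\]
The product of these factors is bounded, so $\delta_{j_0}\le C\delta$ as claimed.

Now put $G^+=G_{j_0}$ and $\mathcal F=\mathcal F_{j_0}$. We use $G'$ to pass from distances in $G\cup G'$ to distances in $G^+$. Condition on $\mathcal F$, on $G$ and on the origin; this fixes $\pi$. With $b_e=\min(1,2^{j_0}z_e)$, the links $e\in G^+\setminus G$ belong to $G'$ independently, with probabilities
\[
\frac{p_e-p_e^2}{b_e-p_e}\ge\frac{p_e}{b_e}\ge2^{-j_0-2}\ge\frac1{16\nu}.
\]
So if $G^+$ has a path of length at most $r$ from $\pi$ to $x$, then $F_x=1$ with conditional probability at least $(16\nu)^{-r}$. Hence, with probability at least $1-N^{-3}$,
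\begin{equation}\label{quenched}
\max_x\Pr[\mathrm{dist}_{G^+}(x,\pi)\le r\mid\mathcal F]\le Q\Delta,\qquad\text{where }\Delta=\frac{C(\ln N)^{r+1}}{\Phi_r}.
\end{equation}
The same holds for $\sigma$, with $P\Delta$ in place of $Q\Delta$.

\subsection{The Two Routes Are Nearly Independent}

Condition on an outcome of $\mathcal F$ for which both versions of Eq.~(\ref{quenched}) hold. The indicators $X_e$ of $e\in G$, for $e\in G^+$, are independent. For a possible route $\sigma$, let $R(\sigma)$ be the set of links of $G^+$ with an end within $G^+$-distance $r$ of $\sigma$. These links determine the views of all nodes of $\sigma$. They therefore decide whether the implantation started at $s_0$ follows $\sigma$.

Let $\phi_\sigma(X)$ be the indicator of that event divided by its probability, so that $\E\phi_\sigma=1$. Define $R(\pi)$ and $\psi_\pi(X)$ in the same way for the query. Since the origins are independent of each other and of $X$,
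\begin{equation}\label{joint}
\Pr[\sigma,\pi]=\Pr[\sigma]\Pr[\pi]\;\E[\phi_\sigma\psi_\pi].
\end{equation}

Fix $\sigma$ and $\pi$. Let $\bar\phi$ and $\bar\psi$ be the conditional expectations of $\phi_\sigma$ and $\psi_\pi$ given the bits in $R(\sigma)\cap R(\pi)$. The two functions have no other bits in common, so $\E[\phi_\sigma\psi_\pi]=\E[\bar\phi\bar\psi]$. For $\phi\ge0$ of mean one, write $\Ent\,\phi=\E[\phi\ln\phi]\ge0$. Jensen's inequality gives $\Ent\,\phi\ge-2\ln\E\sqrt\phi\ge\E(\sqrt\phi-1)^2$. Therefore
\begin{align}
\E[\bar\phi\bar\psi]&\ge\Big(\E\sqrt{\bar\phi\bar\psi}\Big)^2\ge1-\E\Big(\sqrt{\bar\phi}-\sqrt{\bar\psi}\Big)^2\nonumber\\
&\ge1-2\,\Ent\,\bar\phi-2\,\Ent\,\bar\psi .\label{hell}
\end{align}

We average the two entropies over $\sigma$ and $\pi$ drawn {\em independently}, using the argument behind Shearer's inequality \cite{shearer}. Order the links of $G^+$, and consider the law of $X$ that has density $\phi_\sigma$. Under this law, let $I_e\ge0$ be the expected relative entropy of the distribution of $X_e$ given all earlier bits, with respect to the original distribution of $X_e$. The chain rule gives
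\[
\sum_eI_e=\Ent\,\phi_\sigma=-\ln\Pr[\sigma\mid s_0].
\]
By convexity, conditioning on fewer earlier bits can only lower each term. So
\[
\Ent\,\bar\phi\le\sum_{e\in R(\pi)}I_e .
\]
The numbers $I_e$ do not depend on $\pi$. By Eq.~(\ref{quenched}), a given link is in $R(\pi)$ with probability at most $2Q\Delta$. There are at most $N^P$ routes from each origin, so the average of $-\ln\Pr[\sigma\mid s_0]$ is at most $P\ln N$. The average of $\Ent\,\bar\phi$ is therefore at most $2PQ\Delta\ln N$. By symmetry, the same bound holds for $\Ent\,\bar\psi$.

Independent routes share a node with probability at most $(P+1)Q\Delta$, again by Eq.~(\ref{quenched}). Now sum Eq.~(\ref{joint}) over the pairs of routes that do {\em not} share a node, and use Eq.~(\ref{hell}):
\[
\Pr[\sigma\cap\pi=\emptyset\mid\mathcal F]\ge1-(P+1)Q\Delta-8PQ\Delta\ln N .
\]
The excluded outcomes of $\mathcal F$ have probability at most $2N^{-3}\le1/\Phi_r$. This completes the proof of Result 2.

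\subsection{The Search Time Is Optimal}

Result 2 gives no restriction once $\Phi_r\le1$. The cost that remains is the ascent, and it cannot be shortened even with full knowledge of the network.

\medskip
\noindent{\bf Result 3.} {\em Let $2<\tau<3$ and $0<\epsilon<\gamma$. If a directory is held by at most $N^{1-\epsilon}$ nodes, chosen without knowledge of $t$, then whp none of them is within distance $(\gamma-\epsilon)\ln\ln N$ of $t$.}
\medskip

The proof adapts the usual lower bound on distances in PL graphs \cite{hhz}. Let $\ell=\lfloor(\gamma-\epsilon)\ln\ln N\rfloor$. Choose $0<\beta<\tau-2$ and $\vartheta>1/\beta$ with $(\gamma-\epsilon)\ln\vartheta<1$. By Eq.~(\ref{pl}), $\sum_zw_z^{1+\beta}\le CW$.

Let $W_i$ be the total weight of the sphere of radius $i$ around $t$. Given the spheres up to radius $i$, a new node $z$ joins the next one with probability at most $W_iw_z/W$. Since $\beta<1$, the conditional mean of $W_{i+1}^\beta$ is at most $W_i\sum_zw_z^{1+\beta}/W\le CW_i$. Put $u_i=(\ln N)^{\vartheta^i}$. Whp $W_0\le u_0$, and by Markov's inequality
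\[
\sum_{i\ge0}\Pr[W_i\le u_i,\ W_{i+1}>u_{i+1}]\le C\sum_{i\ge0}u_i^{1-\beta\vartheta}=o(1).
\]
So whp $|B_{\ell+1}(t)|\le L$, where $L=(\ell+2)u_{\ell+1}\le\exp[(\ln N)^{1-c}]$.

Call such a $t$ typical. All nodes within distance $\ell$ of a typical node have degree at most $L$. Any given node is therefore within distance $\ell$ of at most $L^{\ell+1}=N^{o(1)}$ typical nodes. The holders of the directory are within distance $\ell$ of at most $N^{1-\epsilon+o(1)}=o(N)$ typical nodes, which proves Result 3.

\section{Consequences for Unstructured P2P Networks}\label{p2p}

\noindent{\em 1. Set-up cost.} Each link carries at most two messages of $O(\log N)$ bits in each direction. The expected total is $O(W)$ messages, which is no more, in order of magnitude, than percolation search spends on implanting the directories. A node keeps the degrees of its neighbors and at most one pointer. No link is added or rewired.

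\noindent{\em 2. Keyword queries.} The routes do not depend on the content, and a landmark compares the query with whole directories. Any matching rule can therefore be used. Result 2 allows routes that do depend on the name of the content. So, for algorithms of range $r$, global content identifiers cannot improve the product $PQ$ by more than a logarithmic power.

\noindent{\em 3. Load.} Low traffic forces large caches somewhere. A query that is evaluated at $b$ nodes can cover a constant fraction of the directories only if one of those nodes holds of order $N/b$ of them. This is true of any scheme, including percolation search. Landmark search comes close to this limit. By Eqs.~(\ref{mix}) and (\ref{ball}), a token ends at a given landmark with probability $O(1/M)$. So each landmark holds $O(Na/M)$ directories in expectation, and evaluates a fraction $O(b/M)$ of the queries. The storage exceeds $N/b$ by a factor $O(ab/M)$, which may grow arbitrarily slowly. A designer can thus trade traffic against storage by moving along the curve $ab\approx M$.

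\section{Concluding Remarks}

We have found the scaling law of local search in random PL networks with $2\le\tau<3$, for every polynomial cutoff and every fixed range $r\ge1$. The implantation cost times the query cost must be about $\Phi_r$, and landmark search attains this for every split of the product that leaves room for the two ascents. A constant number of rounds of local exchange is enough to replace the polynomial traffic of percolation search by $O(\log\log N)$ messages.

Three questions remain open. The upper and lower bounds on $PQ$ differ by a factor of about $(\ln N)^{r+2}$. The proof of Result 2 uses the independence of the links, and we have not extended it to graphs with an exactly prescribed degree sequence. Finally, our constants are not optimized and grow as $\tau\to3$, so the gain on networks of practical size has still to be measured.

\end{document}
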